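# The second-order term in the spectral Turán problem for graphs of given size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Λ(m,F) be the largest spectral radius of an F-free graph with m edges. Zhai, Lin and Shu asked which subgraphs are forced by a spectral radius slightly above √m. We determine the limit of Λ(m,F) − √m for every 3-chromatic graph F. It is finite exactly when V(F) splits into an independent set and a set inducing a forest. Otherwise the difference grows polynomially, and we express its asymptotics by a weighted Turán number. For χ(F) ≥ 4 we express the second-order term through the ordinary Turán number ex(n,F). General results of this kind were previously known only for bipartite and colour-critical F.

## 1. Introduction

Write λ(G) for the largest eigenvalue of the adjacency matrix $A_G$. Throughout, F is a fixed graph with f vertices, none isolated. We put χ(F) = r+1 ≥ 3 and p = 1 − 1/r. The Brualdi–Hoffman–Turán problem asks for
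$$\Lambda(m,F)=\max\{\lambda(G): G\text{ is }F\text{-free},\ e(G)=m\}.$$

### Previous results

Nikiforov [8], extending a theorem of Nosal, proved $\Lambda(m,K_{r+1})\le\sqrt{2pm}$. Zhai, Lin and Shu [12] asked which subgraphs must appear when λ(G) exceeds a function asymptotic to √m. They treated $K_{2,t}$, $C_5$ and $C_6$. Their conjectures on books and cycles were proved by Nikiforov [9] and by Li, Zhai and Shu [6]. Other particular families followed, such as fans and friendship graphs [7].

The best general results are due to Li, Liu and Zhang.

* For every F with χ(F) ≥ 3, $\Lambda(m,F)=\sqrt{2pm}+o(\sqrt m)$ [4].
* Call F *colour-critical* if deleting some edge lowers χ(F). For such F with r ≥ 3, $\Lambda(m,F)\le\sqrt{2pm}$ when m is large [5].
* For colour-critical F with r = 2, and for bipartite graphs other than stars, $\Lambda(m,F)=\sqrt m+c(F)+O(m^{-1/2})$, with c(F) as defined below. They also describe the extremal graphs [5].

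For general F, the error $o(\sqrt m)$ is the best we know of. We remove the colour-critical hypothesis.

### New results

Call a graph H **admissible** if its join with the complete (r−1)-partite graph with classes of size f is F-free. For r = 2 this says that $H\vee\overline{K_f}$ is F-free. Let φ(n) be the largest number of edges in an admissible graph on n vertices. This is the Turán number of Simonovits's decomposition family of F. Put
$$c=c(F)=\sup_{n\ge1}\frac{\varphi(n)}n,\qquad c_\infty=\limsup_{n\to\infty}\frac{\varphi(n)}n .$$
A graph is **near-bipartite** if deleting some independent set leaves a forest.

**Theorem 1.** Let χ(F) = 3.

(a) $\Lambda(m,F)-\sqrt m\to c$ as m → ∞. The limit is finite if and only if F is near-bipartite.

(b) If c < ∞, then $\Lambda(m,F)\le\sqrt m+c+O(m^{-1/2})$. If the supremum defining c is attained, then $\Lambda(m,F)=\sqrt m+c+O(m^{-1/2})$.

(c) Suppose $c>c_\infty$ and m is large. Then every extremal graph without isolated vertices consists of an admissible graph H with e(H) = c·v(H) and an independent set, all but at most one of whose vertices are joined to all of H.

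For a partition V(G) = A ∪ B with |A| = a ≥ 1 and |B| = b ≥ 1, let M be the number of non-edges between A and B. Put
$$\Psi=\frac{e(A)}a+\frac{e(B)}b-\frac{e(A)+e(B)+M}{2\sqrt{ab}}.\tag{1}$$
Let ψ(m) be the maximum of Ψ over all F-free graphs with m edges and all such partitions. This is a weighted Turán number and involves no eigenvalues.

**Theorem 2.** If χ(F) = 3 and F is not near-bipartite, then
$$\Lambda(m,F)-\sqrt m=(1+o(1))\,\psi(m)=\Theta\big(\varphi(\lfloor\sqrt m\rfloor)/\sqrt m\big).$$
For some δ = δ(F) > 0, this is at least $m^\delta$ when m is large.

**Theorem 3.** Let χ(F) ≥ 4. Let N be the least integer with ex(N,F) ≥ m, and let $T_r(N)$ be the Turán graph. Then
$$\Lambda(m,F)=\sqrt{2pm}+(1+o(1))\,\frac{\operatorname{ex}(N,F)-e(T_r(N))}{N}+O(1).$$

These theorems give explicit answers for large classes of graphs.

**Corollary 4.**

(a) Suppose χ(F) = 3 and some minimum vertex cover of F, of size τ, induces a forest. Then
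$$\Lambda(m,F)=\sqrt m+\tau/2-1+O(m^{-1/2}).$$

(b) For 2 ≤ j ≤ k,
$$\Lambda(m,K_{2,j,k})=\sqrt m+\Big(\sqrt{2(j-1)/27}+o(1)\Big)m^{1/4}.$$

In (a), the constant term is (j−1)/2 for $K_{1,j,k}$ with j ≤ k and for the wheel $K_1\vee C_{2j}$. It is k−1 for k disjoint triangles, and 2 for the Petersen graph. Part (b) includes the octahedron.

Two examples show the limits of Theorem 1.

* For $F=K_{1,2,2}$ we have c = 1/2. Adding a perfect matching to each side of $K_{a,a}$, with a even, gives an F-free graph with $\lambda=\frac12+\sqrt{m+1/4}$. So the error in the upper bound of (b) cannot be improved.
* Let F be a triangle with a further triangle attached along each edge. The admissible graphs are those containing neither $K_3$ nor the four-vertex path, that is, the star forests. So c = 1 is not attained, and the conclusion of (c) fails.

We identify exact extremal graphs only in case (c). For cycles, fans and some other special families, the known exact results are finer than (b). Theorem 3 does not identify the second-order term when that term is bounded.

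### Tools

We use Nikiforov's inequality and the following stability theorem.

**Theorem S** (Li, Liu and Zhang [4]). Let G be F-free with m → ∞ edges and $\lambda(G)^2\ge(2p-o(1))m$. Then G differs in o(m) edges from a complete r-partite graph T on a subset of V(G). If r ≥ 3, then T can be taken to be a Turán graph.

We first pass to a subgraph from which nothing can profitably be deleted, an idea also used in [4, 6]. We then compare that subgraph with a join by means of Temple's inequality. An inequality of this type is used in [10] for graphs of given order. The main work is to control the vertices that have many neighbours in every class. Lemma 6 adapts a column-sum estimate from [12], and Lemma 9 uses the symmetrization idea of Zykov and Simonovits.

## 2. Admissible graphs and lower bounds

Define the **surplus** $s(G)=\lambda(G)-\sqrt{2p\,e(G)}$. The **density** of H is e(H)/v(H).

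A graph is admissible if and only if all its subgraphs on at most f vertices are. The join of an admissible graph with any (r−1)-partite graph is F-free.

**Lemma 5.**

(a) $\varphi(n)=O(n^{2-1/f})$. Also φ is non-decreasing for n ≥ f, and φ(n′) = Θ(φ(n)) whenever n′ = Θ(n).

(b) Let r = 2. If F is near-bipartite, then φ(n) = O(n). Otherwise $\varphi(n)\ge n^{1+\delta}$ for some δ > 0 and all large n.

(c) φ(a)/a ≤ 2φ(n)/n + O(1), uniformly for a ≤ n.

*Proof.* (a) The graph $K_{f,f}$ is not admissible, so the Kővári–Sós–Turán theorem gives the first claim. Adding an isolated vertex to an admissible graph on at least f vertices keeps it admissible, which gives monotonicity. Averaging over induced subgraphs shows that $\varphi(n)/\binom n2$ is non-increasing. The last claim follows from these two monotonicity statements.

(b) If F is near-bipartite, then some forest is not admissible, so φ(n) = O(n). Otherwise every graph of girth greater than f is admissible. By a classical result of Erdős, such graphs exist with at least $n^{1+\delta}$ edges.

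(c) We may assume that a is large. Let H be admissible with a vertices and φ(a) edges. For each connected graph J on at most f vertices that does not have f vertex-disjoint copies in H, delete the vertices of a maximal family of disjoint copies of J. This deletes O(1) vertices and leaves a graph H′ with φ(a) − O(a) edges.

Consider a subgraph on at most f vertices of a disjoint union of copies of H′. Each of its components has f disjoint copies in H, so the subgraph embeds greedily in H. The union is therefore admissible. Now take ⌊n/a⌋ ≥ n/(2a) copies. ∎

Let r = 2, and let G have m edges and a partition as in (1). Take the Rayleigh quotient of the vector equal to $1/\sqrt{2a}$ on A and $1/\sqrt{2b}$ on B. Together with $\sqrt m\le(m+ab)/(2\sqrt{ab})$, it gives s(G) ≥ Ψ.

Now let H be admissible, with a vertices and e < m edges. Add independent vertices joined to all of H, the last possibly to only part of H, until there are m edges. Taking A = V(H) gives
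$$\Lambda(m,F)-\sqrt m\ \ge\ \psi(m)\ \ge\ \frac ea-\frac{e+a}{2\sqrt{m-e}}.\tag{2}$$
This proves the lower bounds in Theorem 1(a) and (b). Lemma 5(b) gives the finiteness criterion in Theorem 1(a).

**Lemma 6.** Let H have a vertices and e edges, and let every subgraph of H have density at most γ. Put $K=H\vee\overline{K_b}$ with b ≥ 1, and μ = λ(K). Then
$$\mu^2-e(K)\le2\gamma\mu-2\Big(\gamma-\frac ea\Big)\frac{ab}{\mu}.$$
In particular, $\mu\le\gamma+\sqrt{e(K)+\gamma^2}$.

*Proof.* Let d be the degree vector of H. For each vertex v of H,
$$(A_Hd)_v=\sum_{u\in N_H(v)}d_u\le e+e(N_H(v))\le e+2\gamma d_v.$$
Scale the Perron vector of K so that its restriction y to H has sum 1. Its other entries are then 1/μ, and $\mu y=A_Hy+(b/\mu)\mathbf 1$. Taking inner products with **1** and with d gives
$$d\cdot y=\mu-ab/\mu,\qquad \mu\,d\cdot y\le e+2\gamma\,d\cdot y+2eb/\mu.$$
Substitute the first relation into the second. ∎

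## 3. The structure of a core subgraph

If one of our remaining claims failed, it would fail along some sequence of sizes and along all its subsequences. We may therefore pass to subsequences freely, and let implied constants depend on the subsequence. Estimates about vertices are uniform over the vertices concerned. A parameter ε is always fixed before the size tends to infinity, and constants in O(·) do not depend on ε unless indicated.

Let $G_0$ be an extremal graph with $m_0\to\infty$ edges. We may assume $s(G_0)\ge0$, since otherwise the upper bounds are trivial. Put $\eta=1/\log m_0$. Choose a subgraph G of $G_0$, without isolated vertices, that maximizes
$$\lambda(G)-(1-\eta)\sqrt{2p\,e(G)}.$$
In Sections 3–6 we write m = e(G), n = v(G) and λ = λ(G). The maximum is at least $\eta\sqrt{2pm_0}$, so m → ∞. Comparing G with $G_0$ gives
$$s(G)-s(G_0)\ge\eta\sqrt{2p}\,(\sqrt{m_0}-\sqrt m)\ge0.\tag{3}$$

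For a partition $V_1,\dots,V_r$ of V(G), let I be the number of edges inside classes and M the number of non-edges between classes. Put $\alpha_i(v)=|N(v)\cap V_i|/|V_i|$. When r = 2, call the classes A and B, call their sizes a and b, and put $\ell=\sqrt{ab}$.

**Lemma 7.** We have $\lambda=(1+o(1))\sqrt{2pm}$, and the second largest eigenvalue of G is at most o(λ). After passing to a subsequence, there is a partition with I + M = o(m) of one of the following two kinds.

* **Thin.** Here r = 2 and a = o(b). Every vertex of A has o(b) non-neighbours in B. Every vertex of B has o(a) non-neighbours in A and o(a) neighbours in B. The graph G[A] is admissible.

* **Dense.** All classes have size Θ(√m). If r ≥ 3, they have size (1/r+o(1))n. For $v\in V_i$ and j ≠ i,
$$\alpha_j(v)\ge\max\{\alpha_i(v),\,1-\alpha_i(v)\}-o(1).\tag{4}$$
For each sufficiently small ε > 0, the set $X=\bigcup_i\{v\in V_i:\alpha_i(v)>\varepsilon\}$ has size $O_\varepsilon(1)$, and each $G[V_i\setminus X]$ is admissible.

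*Proof.* Take T from Theorem S, with classes $T_i$ of sizes $t_1\le\dots\le t_r$. Regard T as a graph on V(G). Then $\|A_G-A_T\|=o(\sqrt m)$. Also T has just one positive eigenvalue, which is $(1+o(1))\sqrt{2pm}$. Weyl's inequalities give the eigenvalue claims.

Let x be a nonnegative unit Perron vector of G. Let y equal $(rt_i)^{-1/2}$ on $T_i$ and 0 elsewhere. Both vectors have Rayleigh quotient (1−o(1))λ(T) for $A_T$. Hence both are within o(1) of the Perron vector of T, and ‖x−y‖ = o(1).

We may assume that $t_1$ is constant or tends to infinity. Then $x_v=o(1)$ for all v, except for $v\in T_1$ when $t_1$ is constant. Let v be any vertex other than these exceptions, and let d be its degree. Using the restriction of x as a test vector for G−v, and then the choice of G, we get
$$\frac{\lambda x_v^2}{1-x_v^2}\ \ge\ \lambda-\lambda(G-v)\ \ge\ (1-\eta)\frac{pd}{\sqrt{2pm}}.$$
Thus $\lambda^2x_v^2\ge(p-o(1))d$. By Cauchy–Schwarz, $\lambda x_v=\sum_{u\in N(v)}y_u+o(\sqrt d)$. Writing $q_i=|N(v)\cap T_i|/t_i$, we obtain
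$$\Big(\sum_iq_i\sqrt{t_i}\Big)^2\ge(r-1-o(1))\,d.\tag{5}$$

*Case 1: r = 2 and $t_1=o(t_2)$.* Write $d=q_1t_1+q_2t_2+g$. Since $q_1q_2\sqrt{t_1t_2}\le d\sqrt{t_1/t_2}=o(d)$, inequality (5) gives
$$q_1(1-q_1)t_1+q_2(1-q_2)t_2+g=o(d).$$
If $q_2\ge1/2$, then $d=O(t_2)$, and so $q_2=1-o(1)$. If $q_2<1/2$, then $q_2t_2+g=o(d)$, so $d=(1+o(1))q_1t_1$. It follows that $q_1=1-o(1)$ and $q_2t_2+g=o(t_1)$. When $t_1$ is constant, the vertices of $T_1$ have $q_2=1-o(1)$ directly from Theorem S.

Let A consist of the vertices with $q_2\ge1/2$, and let B be the rest. Each vertex of $A\triangle T_1$ lies in at least $t_2/2$ pairs on which G and T differ, so $|A\triangle T_1|=o(t_1)$. Each vertex of $B\setminus T_2$ lies in at least $(1-o(1))t_1$ such pairs, and $T_2\setminus B\subseteq A$. So $|B\triangle T_2|=o(t_2)$. The degree assertions follow, as does I + M = o(m). Any f or fewer vertices of A have f common neighbours in B, so G[A] is admissible.

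*Case 2: all $t_i=\Theta(\sqrt m)$.* By Cauchy–Schwarz, the left side of (5) is at most $d\sum_iq_i$. So every vertex has $\sum_iq_i\ge r-1-o(1)$. In particular all degrees are Ω(√m), so only o(√m) vertices lie outside $\bigcup T_i$.

Put each vertex in a class $V_i$ for which $q_i$ is least. A vertex of $T_i$ placed in $V_j$, with j ≠ i, has $q_i\ge1/2$ or $q_j\le1/2$. It therefore lies in Ω(√m) pairs on which G and T differ, so there are o(√m) such vertices. Hence I + M = o(m) and $\alpha_i(v)=q_i+o(1)$, which gives (4).

Choose f vertices from each class, independently and uniformly. With probability 1−o(1) they are distinct and all pairs from different classes are adjacent. In that event they have fewer than f common neighbours, since G is F-free. By (4), each v ∈ X is adjacent to all the chosen vertices with probability at least $(\varepsilon/2)^{rf}$. Therefore $|X|\big((\varepsilon/2)^{rf}-o(1)\big)\le f$.

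By (4), a vertex outside X misses at most a 2ε-fraction of every other class. Given at most f vertices of $V_i\setminus X$, we can thus greedily choose f vertices from each other $V_j\setminus X$ so that all pairs from different classes are adjacent. Hence $G[V_i\setminus X]$ is admissible. ∎

## 4. Comparison with a join

**Lemma 8.** Let K be a graph on V(G) that differs from G in o(m) edges. Let z be a unit Perron vector of K, and let $E=A_G-A_K$. Then
$$s(G)\le s(K)+z^{T}Ez-\frac{\sqrt{2p}\,(m-e(K))}{\sqrt m+\sqrt{e(K)}}+(1+o(1))\frac{\|Ez\|^2}{\lambda}.$$

*Proof.* Put $\rho=z^TA_Gz=\lambda(K)+z^TEz$. As ‖E‖ = o(λ), we have ρ = (1−o(1))λ. Let $\lambda_2$ be the second largest eigenvalue of G. No eigenvalue lies strictly between $\lambda_2$ and λ, so
$$0\le z^T(A_G-\lambda)(A_G-\lambda_2)z=\|(A_G-\rho)z\|^2-(\lambda-\rho)(\rho-\lambda_2).$$
This is Temple's inequality. Also $\|(A_G-\rho)z\|\le\|(A_G-\lambda(K))z\|=\|Ez\|$. By Lemma 7, $\lambda\le\rho+(1+o(1))\|Ez\|^2/\lambda$. Subtract $\sqrt{2pm}$. ∎

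Put $\sigma=1+\varphi(\lfloor\sqrt m\rfloor)/\sqrt m$.

**The thin case.** Take $K=G[A]\vee\overline{K_b}$. Its Perron vector z has a constant value ζ on B. Since λ(K) = (1+o(1))ℓ and a = o(ℓ), the eigenvalue equations give $z_v=(1+o(1))b\zeta/\ell$ on A. So z equals $(1+o(1))/\sqrt{2a}$ on A and $(1+o(1))/\sqrt{2b}$ on B.

Put D = e(B) + M. Since ℓ = o(b), we have $z^TEz=-M/\ell+o(D/\ell)$. If v lies in $\Delta_v$ pairs on which G and K differ, the degree bounds of Lemma 7 give $(Ez)_v^2=o(\Delta_v)$. Hence $\|Ez\|^2=o(D)$. As m − e(K) = e(B) − M, Lemma 8 yields
$$s(G)\le s(K)-(1/2-o(1))D/\ell.$$
Let γ be the largest density of a subgraph of G[A]. By Lemma 6,
$$s(G)\le s(K)\le\gamma+O(\gamma^2/\sqrt m).\tag{6}$$
Here γ ≤ a = o(√m), and γ = O(σ) by Lemma 5(c).

**The dense case.** Take K to be the complete r-partite graph on the classes. Then s(K) ≤ 0 by Nikiforov's inequality.

For r = 2, the vector z equals $1/\sqrt{2a}$ on A and $1/\sqrt{2b}$ on B, and we define Ψ by (1). For r ≥ 3, all entries of z are $(1+o(1))/\sqrt n$, and we define Ψ = (I−M)/n. In both cases the two middle terms in Lemma 8 sum to Ψ + o((I+M)/n).

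With $\Delta_v$ as above, $(Ez)_v^2=O(\Delta_v^2/n)$. We have $\sum_v\Delta_v=2(I+M)$, and $\Delta_v\le2\varepsilon n$ for v ∉ X. Therefore
$$s(G)\le\Psi+O\Big(\varepsilon\,\frac{I+M}n\Big)+(1+o(1))\sum_{v\in X}\frac{(Ez)_v^2}{\lambda}.\tag{7}$$

The last sum is $O_\varepsilon(1)$. Lemmas 5 and 7 give I = O(σn). Moreover Ψ ≤ O(I/n) − Ω(M/n), and s(G) ≥ 0. Applying (7) with one small fixed ε therefore gives M = O(σn). Applying it again with arbitrarily small ε, we conclude that
$$I+M=O(\sigma n),\qquad s(G)\le\Psi+o(\sigma)+O(1).\tag{8}$$

In both the thin and the dense case, $s(G)=O(\sigma)=O(m^{1/2-1/(2f)})$. By (3) and the choice of η,
$$s(G_0)\le s(G)=O(\sigma),\qquad m=(1-o(1))m_0.\tag{9}$$

## 5. Proof of Theorem 1

Let r = 2 and c < ∞. To finish (a) and (b), it suffices by (9) to prove $s(G)\le c+O(m^{-1/2})$. In the thin case this follows from (6), since γ ≤ c.

Assume the dense case, with a ≤ b. By (8), I + M = O(n). Put $t=\sqrt{a/b}$, which is bounded away from 0. Let $\alpha_v$ and $\beta_v$ be the fractions of A and of B adjacent to v.

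### Step 1: the bound up to o(1)

Fix a small ε, and put
$$u=\frac{e(A\setminus X)}a,\qquad w=\frac{e(B\setminus X)}b,\qquad P=\sum_{v\in X}\alpha_v\beta_v,$$
$$L=\sum_{v\in X}\Big(\frac t2\,\alpha_v(1-\alpha_v)+\frac1{2t}\,\beta_v(1-\beta_v)\Big).$$

Let v ∈ X ∩ A, and drop the subscripts. Up to o(1), the pairs containing v contribute α − tα/2 − (1−β)/(2t) to Ψ. The term of v in the last sum of (7) is, up to o(1),
$$\frac1\ell\Big(\alpha\sqrt{a/2}-(1-\beta)\sqrt{b/2}\Big)^2=\frac{t\alpha^2}2-\alpha(1-\beta)+\frac{(1-\beta)^2}{2t}.$$
These two quantities add up to αβ − tα(1−α)/2 − β(1−β)/(2t). By symmetry, the same total arises for v ∈ X ∩ B.

Pairs inside X contribute o(1) to Ψ, and missing pairs outside X contribute negatively. So (7) gives
$$\begin{aligned}s(G)&\le P-L+u+w-\tfrac12(tu+w/t)+O(\varepsilon)\\&\le P+\max(u,w)-L-\tfrac t2|u-w|+O(\varepsilon).\end{aligned}\tag{10}$$
The second line uses tu + w/t ≥ 2min(u,w) + t|u−w|.

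We claim that
$$P+\max(u,w)\le c_\infty+O(\varepsilon).\tag{11}$$
Divide B∖X into $O_\varepsilon(1)$ types according to neighbourhoods in X. Choose $y_1$ uniformly from B∖X. Then choose $y_2,\dots,y_f$ independently and uniformly from the type of $y_1$. Each $y_i$ is uniform on B∖X. Since the number of types is bounded, the $y_i$ are distinct with probability 1−o(1).

Let W be their common neighbourhood in A ∪ X. If the $y_i$ are distinct, then G[W] is admissible, so $e(W)\le(c_\infty+o(1))a$. In every case $e(W)=O_\varepsilon(a)$. Hence $\mathbb E\,e(W)\le(c_\infty+o(1))a$.

On the other hand, each vertex of A∖X lies outside W with probability O(ε), by (4). The expected number of such vertices is O(M/b) = O(1). A vertex v ∈ X lies in W exactly when it is adjacent to $y_1$, which has probability $\beta_v+o(1)$. Hence
$$\mathbb E\,e(W)\ge(1-O(\varepsilon))ua+Pa-o(a).$$
As u ≤ c, this gives $P+u\le c_\infty+O(\varepsilon)$. Exchanging A and B proves (11).

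Since ε is arbitrary, (10) and (11) show that in the dense case
$$s(G)\le c_\infty+o(1).\tag{12}$$

### Step 2: exceptional vertices are almost universal

We may now assume s(G) ≥ c. Then (10) and (11) give
$$L=O(\varepsilon),\qquad|u-w|=O(\varepsilon),\qquad P+\min(u,w)\ge c-O(\varepsilon).$$
Let $U=\{v:\alpha_v>1/2,\ \beta_v>1/2\}$. This set does not depend on ε and lies in X. So we may assume that |U| = k is constant.

The bound on L has two consequences. First, $\alpha_v,\beta_v\ge1-O(\varepsilon)$ for v ∈ U. Second, $\sum_{v\in X\setminus U}\min(\alpha_v,\beta_v)=O(\varepsilon)$. The second gives P ≤ k + O(ε). Together with (4), it also shows that every vertex outside U has O(εn) neighbours in its own class and O(εn) non-neighbours in the other.

Remove U from the two classes, and keep the names A, B, a, b, ℓ for what remains. Redefine u = e(A)/a and w = e(B)/b. Let K be the complete multipartite graph with classes U, A, B. As ε was arbitrary, the following hold.

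1. Each vertex lies in o(n) pairs on which G and K differ.
2. Both u and w are at least c − k − o(1).
3. The graphs G[A ∪ U] and G[B ∪ U] are admissible. This follows from property 1.

### Step 3: the error term

Now let M be the number of edges of K missing from G, so M = O(n). Suppose $M_A$ of them join U to A, and $M_B$ of them join U to B. Property 3 gives $ua+ka-M_A\le c(a+k)$, and likewise for B. Thus
$$\max(u,w)\le c-k+M_A/a+M_B/b+O(1/n).\tag{13}$$

Let $\Delta_v$ count the pairs at v on which G and K differ. We show that
$$\sum_v\Delta_v^2=O(n)+o(nM).\tag{14}$$
By property 1, the squares of the numbers of missing edges at the vertices sum to o(nM). Degrees inside U are bounded. It remains to treat degrees inside B, since A is symmetric.

Let Y be the set of vertices of B incident with a missing edge, so |Y| ≤ M. Suppose some v ∈ B had f neighbours in B∖Y. These would be joined to all of A ∪ U ∪ {v}, so that set would induce an admissible graph. By properties 1 and 2, its density would be at least c+1−o(1), a contradiction. Hence $d_B(v)\le f+d_Y(v)$ for all v ∈ B. Since G[Y] is admissible,
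$$\sum_{v\in B}d_Y(v)=\sum_{y\in Y}d_B(y)\le f|Y|+2e(Y)\le(f+2c)M.$$
As $d_Y(v)=o(n)$, we get $\sum_{v\in B}d_B(v)^2\le2f^2n+o(nM)$. This proves (14).

The eigenvalue μ = λ(K) satisfies $\mu^3=e(K)\mu+2kab$. So $\mu\ge\sqrt{e(K)}\ge\ell$, and
$$s(K)=\frac{2kab}{\mu\big(\mu+\sqrt{e(K)}\big)}\le k.$$
In particular μ = ℓ + O(1). On a class of size j, the Perron vector z is proportional to 1/(μ+j). Up to factors 1+O(1/n), its entries on A, B and U are therefore
$$\frac1{\sqrt{2a}},\qquad\frac1{\sqrt{2b}},\qquad\frac1{\sqrt{2a}}+\frac1{\sqrt{2b}}.$$
The graphs G and K differ in O(n) edges, so
$$z^TEz=u+w-\frac{M_A}a-\frac{M_B}b-\frac M\ell+O(1/n),$$
$$\frac{m-e(K)}{\sqrt m+\sqrt{e(K)}}=\frac{ua+wb-M}{2\ell}+O(1/n).$$
By (14), $\|Ez\|^2/\lambda=O(1/n)+o(M/n)$. Also $(ua+wb)/(2\ell)\ge\sqrt{uw}\ge\min(u,w)$. Lemma 8 and (13) now give
$$s(G)\le k+\max(u,w)-\frac{M_A}a-\frac{M_B}b-(1-o(1))\frac M{2\ell}+O(1/n)\le c+O(1/n).$$
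Since n = Θ(√m), this proves (a) and (b).

### Proof of (c)

Let $c>c_\infty$. Then c is finite, positive and attained, so $s(G_0)\ge c-O(m_0^{-1/2})>0$ by (2). By (12), we are in the thin case.

Apply Lemma 6 to G[A] with γ = c. Since $ab=(1+o(1))\mu^2$, it gives s(G) ≤ s(K) ≤ e(A)/a + o(1). So e(A)/a → c, and $c>c_\infty$ forces a to be bounded. We may assume that H = G[A] is a fixed graph of density c. With a bounded, the o(a) bounds in Lemma 7 say that $G=H\vee\overline{K_b}$.

By (3) and (6), $q:=m_0-m=O(\log m)$. None of the q further edges of $G_0$ lies inside A, because $G_0[A]$ is admissible and H already has density c.

Consider any graph G′ obtained from G by adding q edges, none inside A, and possibly new vertices. Let $j_1,j_2,\dots$ be the numbers of neighbours in A of the new vertices, and let θ = λ(G′) = Θ(√m). Let R be the adjacency matrix of G′−A, and let Z be the biadjacency matrix between A and the other vertices.

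Eliminating the coordinates outside A from the eigenvalue equation shows that θ² is the largest eigenvalue of
$$\theta A_H+Z(1-R/\theta)^{-1}Z^T.$$
The matrix R is supported on at most 2q vertices. So this matrix is within o(1) in norm of $\theta A_H+ZZ^T$. Write $ZZ^T=bJ+Q$, where J is the all-ones matrix. Then ‖Q‖ = O(q) and $\mathbf 1^TQ\mathbf 1=\sum j_i^2$.

Since b = Θ(θ²), the top unit eigenvectors of $\theta A_H+bJ$ and of $\theta A_H+bJ+Q$ are both within O(1/θ) of $\mathbf 1/\sqrt a$. Hence
$$\theta^2-\lambda_{\max}(\theta A_H+bJ)=\frac1a\sum_ij_i^2+o(1).$$
The left side is increasing for θ > a. So for large m, a larger value of the integer $\sum j_i^2$ gives a larger spectral radius.

Subject to $\sum j_i\le q$ and $0\le j_i\le a$, this integer is largest exactly when $\sum j_i=q$ and at most one $j_i$ lies outside {0,a}. The corresponding graphs are subgraphs of $H\vee\overline{K_{b+q}}$, so they are F-free. Since $G_0$ is extremal, it is one of them. ∎

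## 6. Proofs of Theorems 2 and 3 and Corollary 4

**Lemma 9.** In the dense case, we can add any o(n) new vertices to prescribed classes so that the graph stays F-free, no edge is added inside a class, and each new vertex has O(σ) non-neighbours in the other classes. In particular, M increases by o(σn).

*Proof.* By (8), at least half the vertices in each class have O(σ) = o(n) non-neighbours in the other classes. From these, greedily choose f-sets $S_i\subseteq V_i$ that are completely joined to each other.

Add the new vertices one at a time. Join a new vertex of class i to all current common neighbours of $S_i$ outside that class. It is then joined to every $S_j$ with j ≠ i, so new vertices in different classes are adjacent. Thus it has O(σ) non-neighbours in the other classes.

A copy of F through the latest new vertex would omit some vertex of $S_i$, which could replace it. So no copy of F is created. ∎

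**Proof of Theorem 2.** By Lemma 5(b), σ grows at least as a positive power of m. Apply (2) with $m_0$ edges, $a=\lfloor\sqrt{m_0}\rfloor$ and e = φ(a). Together with (9) and Lemma 5(a), this gives
$$\Omega(\sigma)\le\psi(m_0)\le s(G_0)\le s(G)=O(\sigma).$$
It remains to show that $s(G)\le\psi(m_0)+o(\sigma)$.

In the thin case, (6) gives s(G) ≤ (1+o(1))γ. A densest subgraph of G[A] has o(√m) vertices, so (2) gives $\psi(m_0)\ge(1-o(1))\gamma-o(1)$.

In the dense case, use Lemma 9 to add vertices to B until there are at least $m_0$ edges. By (9), only o(n) vertices are needed. Delete edges at the last new vertex to leave exactly $m_0$ edges. These operations change Ψ by o(σ) + O(1). So $\Psi\le\psi(m_0)+o(\sigma)$, and (8) finishes the proof. ∎

**Proof of Theorem 3.** Let N be least with $\operatorname{ex}(N,F)\ge m_0$, and put $h=\operatorname{ex}(N,F)-e(T_r(N))\ge0$. By the Erdős–Stone theorem, h = o(N²). Since ex(N,F) < ex(N−1,F) + N, we have $m_0=pN^2/2+h+O(N)$. There is an F-free graph with N vertices and $m_0$ edges, so
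$$\Lambda(m_0,F)-\sqrt{2pm_0}\ \ge\ \frac{2m_0}N-\sqrt{2pm_0}\ =\ (1+o(1))\frac hN+O(1).$$

For the upper bound, G is in the dense case, and n = (1+o(1))N by (9). We change the class sizes to those of $T_r(N)$. First enlarge the classes that are too small, using Lemma 9. Then delete uniformly random sets of the required sizes from the classes that are too large.

Each edge inside a class survives with probability 1−o(1). At most M + o(σn) pairs between classes are missing. Taking expectations and using I = O(σn), we get h ≥ I − M − o(σn). By (8),
$$s(G_0)\le s(G)\le h/n+o(\sigma)+O(1).$$
Finally, placing an admissible graph in one class of $T_r(N)$ shows that h ≥ φ(⌊N/r⌋). So σ = O(1+h/N), and the theorem follows. ∎

**Proof of Corollary 4.** (a) The graph $K_{\tau-1}$ is admissible, because F has no vertex cover of size τ−1. Its density is τ/2−1.

Extend the forest induced by the given cover to a tree on τ vertices. No admissible graph contains this tree. The Erdős–Sós theorem states that a graph of average degree greater than τ−2 contains every tree on τ vertices. (Its recent proof is due to GPT-6 Astra; see [11].) Hence c = τ/2−1 is attained, and Theorem 1(b) applies. For the examples listed after the corollary, the tree can be chosen to be a star or a path, so the Erdős–Gallai theorem [1] suffices.

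(b) Here the admissible graphs are exactly the $K_{2,j}$-free graphs. Füredi [2] proved that $\varphi(n)=(\frac12\sqrt{j-1}+o(1))n^{3/2}$. The lower bound follows from (2) with $a=\lfloor\frac23\sqrt m\rfloor$.

For the upper bound, the thin case gives $s(G)=O(\sqrt a)=o(m^{1/4})$. In the dense case, (8) gives
$$s(G)\le\frac{e(A)}a\Big(1-\frac a{2\ell}\Big)+\frac{e(B)}b\Big(1-\frac b{2\ell}\Big)+o(m^{1/4}).\tag{15}$$

We show that one class has $O(\sqrt\varepsilon\,n^{3/2})$ edges. If G[A∖X] contains no $K_{1,k}$, then $e(A)=O_\varepsilon(n)$. Otherwise fix such a star. By (4), all of B∖X except a set Y of O(εn) vertices is completely joined to it. The graph G[B∖(X ∪ Y)] contains no $K_{1,k}$, because $K_{1,k}\vee K_{1,k}$ contains $K_{2,j,k}$.

Since G[B∖X] is $K_{2,j}$-free, counting paths of length two as in [3] shows that its squared degrees sum to O(n²). By Cauchy–Schwarz, $O(\sqrt\varepsilon\,n^{3/2})$ of its edges meet Y. So $e(B)=O(\sqrt\varepsilon\,n^{3/2})$.

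Thus one of the two main terms in (15) is $O(\sqrt\varepsilon\,m^{1/4})$. The other is at most
$$\Big(\tfrac12\sqrt{j-1}+o(1)\Big)\max_{y\ge0}\sqrt y\Big(1-\frac y{2\ell}\Big)=\Big(\sqrt{2(j-1)/27}+o(1)\Big)m^{1/4},$$
where the maximum is attained at y = 2ℓ/3. Let ε → 0 and apply (9). ∎

## References

1. P. Erdős and T. Gallai, On maximal paths and circuits of graphs, *Acta Math. Acad. Sci. Hungar.* 10 (1959).
2. Z. Füredi, New asymptotics for bipartite Turán numbers, *J. Combin. Theory Ser. A* 75 (1996).
3. T. Kővári, V. T. Sós and P. Turán, On a problem of K. Zarankiewicz, *Colloq. Math.* 3 (1954).
4. Y. Li, H. Liu and S. Zhang, An edge-spectral Erdős–Stone–Simonovits theorem and its stability, arXiv:2508.15271.
5. Y. Li, H. Liu and S. Zhang, Edge-spectral Turán theorems for color-critical graphs with applications, arXiv:2511.15431; to appear in *SIAM J. Discrete Math.*
6. X. Li, M. Zhai and J. Shu, A Brualdi–Hoffman–Turán problem on cycles, *European J. Combin.* (2024).
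7. S. Li, S. Zhao and L. Zou, Spectral extrema of graphs with fixed size: forbidden fan graph, friendship graph or theta graph, arXiv:2409.15918.
8. V. Nikiforov, Some inequalities for the largest eigenvalue of a graph, *Combin. Probab. Comput.* 11 (2002), 179–189.
9. V. Nikiforov, On a theorem of Nosal, arXiv preprint (2021).
10. S. O and J. Wu, A reduction principle for non-r-partite spectral extremal problems, with a complete multipartite classification, arXiv:2607.00561.
11. O. Riordan and A. Scott, A short proof of the Erdős–Sós Conjecture, arXiv:2609.15893.
12. M. Zhai, H. Lin and J. Shu, Spectral extrema of graphs with fixed size: cycles and complete bipartite graphs, *European J. Combin.* 95 (2021).
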